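\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{Remark}{Remark}

\newcommand{\N}{\mathsf{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Differentially Private Secure Multiplication:\\ The Exact Trade-off for Any Number of Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
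\maketitle

\begin{abstract}
We consider one-round multiplication of $\M$ private real inputs by $\N$ nodes, where the data held by any $\T$ nodes must satisfy $\epsilon$-differential privacy (DP). Hu and Cadambe found the smallest mean squared error of a linear decoder for $(\M-1)\T<\N\le\M\T$, and gave bounds that do not match for $\N=\T+1<\M$. We determine it for all $\N$, $\T$, $\M$ and $\epsilon$. For unit-variance inputs, it equals the probability that a binomial variable with parameters $(\M,q)$ is at least $\lceil\N/\T\rceil$, where $q$ is the least linear estimation error for a single input under $\epsilon$-DP additive noise. The converse uses orthogonal projections that are chosen adaptively, one multiplicand at a time. When the input distributions are known, the same method gives the exact trade-off for every multilinear polynomial, with arbitrary encoders, arbitrary computation at the nodes, and different privacy requirements for different inputs. Finally, we show that the linearity of the decoder cannot be dropped. With a nonlinear decoder, $\max\{\M,\T\}+1$ nodes suffice for arbitrarily small worst-case error, and for Gaussian inputs the exact threshold is $\max\{\M,\T+1\}$ nodes.
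\end{abstract}

\section{Introduction}

Secure multi-party computation (MPC) allows a group of nodes to evaluate a function of inputs that no small coalition of them may learn. For a product of $\M$ inputs and coalitions of size $\T$, Shamir sharing \cite{shamir,bgw} gives a one-round protocol with $\M\T+1$ nodes. Each node multiplies its shares, and a decoder combines the results linearly. With perfect privacy and perfect accuracy, no scheme of this kind can use fewer nodes \cite{biw}. It is therefore natural to ask what a smaller system can do when both requirements are relaxed.

Cadambe, Devulapalli, Jeong and Calmon \cite{cdjc} posed this question over the reals, measuring leakage by differential privacy (DP) and accuracy by mean squared error, and answered it for $\M=2$. Hu and Cadambe \cite{hc} took up general $\M$. To state their results, let the inputs have unit variance, and let $q=1/(1+{\tt SNR}^*(\epsilon))$ be the least error of a linear estimate of one input observed through $\epsilon$-DP additive noise. They showed that the optimal error is $q^\M$ when $(\M-1)\T<\N\le\M\T$. For $\N=\T+1<\M$ they placed it between
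\begin{align}\label{eq:old}
q^\T\big(1-(1-q)^{\M-\T}\big)\qquad\text{and}\qquad 1-(1-q)^\M-\M q(1-q)^{\M-1},
\end{align}
and asked for the gap to be closed. The range $\T+1<\N\le(\M-1)\T$ also remained open.

In this paper, we show that for all $\N$, $\T$, $\M$ and $\epsilon$ the optimal error is
\begin{align}\label{eq:intro}
\PP\big(\Bin(\M,q)\ge\lceil\N/\T\rceil\big).
\end{align}
In particular, the upper bound in \eqref{eq:old} is the true value. For large $\M$, about $q\M\T$ nodes are necessary and sufficient for a small relative error.

The two halves of the proof count the same thing. Each input splits into an estimate, which every node may see, and a residual, which carries a fraction $q$ of its energy. With $\N$ nodes one can compute those terms of the product that contain fewer than $\N/\T$ residuals, and the remaining terms have energy \eqref{eq:intro}. For the converse, we go through the inputs in order. We split each one along the subspace seen by the next $\T$ nodes that have not yet been eliminated, and on the orthogonal branch these nodes are eliminated. The branches on which every node is eliminated have total energy at least \eqref{eq:intro}.

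We then examine the restrictions of the model. Additive noise and product outputs are not needed. For known input distributions, a formula of the same form holds for arbitrary encoders and local computations, and for every multilinear polynomial. Linear decoding is needed, since without it the error can be made arbitrarily small with far fewer than $\M\T+1$ nodes.

\emph{Related Work:}
Our encoder is a reparametrization of the layered-noise polynomials of \cite{cdjc,hc25,hc}, with one extra masking term that shortens the privacy proof. The splitting of an input into an estimate and a residual is taken from \cite{hc}, and the optimal scalar noise is the staircase distribution of Geng and Viswanath \cite{gv}. The converses of \cite{cdjc,hc} write the error as a matrix or tensor and contract it with vectors that annihilate the shares of a coalition. They fix in advance which coalition is paired with which input. The main new step here is to choose this pairing adaptively. Adaptive products of local projections are familiar from sequential quantum measurement (see, e.g., \cite{bsp}), although we use no result from that area.

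In the finite setting, Barkol, Ishai and Weinreb \cite{biw} characterized the adversary structures that permit local multiplication of $\M$ secrets, and Yoshida and Fujiwara \cite{yf} proved an impossibility result for non-perfect sharing. These works concern exact reconstruction. The general model of Theorem~\ref{thm:gen} is an approximate, differentially private form of homomorphic secret sharing with additive reconstruction (see, e.g., \cite{fikw}). Cascudo et al.\ \cite{ccmpx} showed that nonlinear product reconstruction is strictly more general than linear reconstruction over finite fields. Theorem~\ref{thm:nonlin} is a separation of a similar kind for the present model.

\emph{Notations:}
We write $[a]=\{1,\dots,a\}$, and $\Bin(\M,q)$ for a binomial random variable. System parameters are set in sans-serif type. The space of square-integrable random variables is $L^2$, and $L^2(X)$ is its subspace of functions of $X$. Tensor products are those of real Hilbert spaces.

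\section{System Model and Main Results}

We first recall the model of \cite{hc} and then state our results.

\subsection{System Model}\label{sec:model}

Let $\N,\T,\M$ be positive integers and let $\epsilon,\eta>0$.

\begin{assumption}\label{ass}
The inputs $A_1,\dots,A_\M$ are independent real random variables with $\E[A_i]=0$ and $\E[A_i^2]\le\eta$.
\end{assumption}

Node $j\in[\N]$ is given the shares $\tilde A_i^{(j)}=A_i+\tilde R_i^{(j)}$, $i\in[\M]$. The $\M$ noise vectors $(\tilde R_i^{(j)})_{j\in[\N]}$ are independent of one another and of the inputs. Their entries have zero mean and finite variance (Remark~\ref{rem:tails} removes the last condition). The output of node $j$ and the estimate of the decoder are
\begin{align}
\tilde V^{(j)}=\prod_{i=1}^\M\tilde A_i^{(j)},\qquad \tilde V=\sum_{j=1}^\N d_j\tilde V^{(j)}.
\end{align}
A coding scheme $\mathcal C$ consists of the noise distributions and the constants $d_j$.

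\begin{Definition}[$\T$-node $\epsilon$-DP]
A mechanism is a Markov kernel $a\mapsto Q_a$ from $\R$ to a measurable space. It is $\epsilon$-DP if $Q_a\le e^\epsilon Q_{a'}$, as measures, whenever $|a-a'|\le1$. A coding scheme is $\T$-node $\epsilon$-DP if $a\mapsto(a+\tilde R_i^{(j)})_{j\in\cG}$ is $\epsilon$-DP for every $i\in[\M]$ and every $\cG\subseteq[\N]$ with $|\cG|\le\T$.
\end{Definition}

\begin{Definition}[Linear mean squared error]
${\tt LMSE}(\mathcal C)$ is the supremum of $\E[(\tilde V-\prod_iA_i)^2]$ over the input distributions that satisfy Assumption~\ref{ass}. Its infimum over all $\T$-node $\epsilon$-DP schemes is denoted by ${\tt LMSE}^*$.
\end{Definition}

We use three standard facts \cite{dr}. Post-processing preserves $\epsilon$-DP. Privacy parameters add when mechanisms are run with independent randomness. If $S$ has the Laplace density $e^{-|s|}/2$ and $\zeta>0$, then $a\mapsto ra+\zeta S$ is $(|r|/\zeta)$-DP. We also use the following result.

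\begin{lemma}[Geng and Viswanath \cite{gv}]\label{lem:gv}
Among the real random variables $R$ for which $a\mapsto a+R$ is $\epsilon$-DP, the minimum of $\E[R^2]$ is attained by a symmetric staircase distribution. It equals\footnote{The expression printed in \cite{hc} for the same quantity is slightly different. We use only that $\sigma^*(\epsilon)^2$ is this minimum and is continuous in $\epsilon$.}
\begin{align}
\sigma^*(\epsilon)^2=\frac{2^{-2/3}e^{-2\epsilon/3}(1+e^{-\epsilon})^{2/3}+e^{-\epsilon}}{(1-e^{-\epsilon})^2}.
\end{align}
\end{lemma}

\subsection{Main Results}

Let
\begin{align}
{\tt SNR}^*(\epsilon)=\frac{\eta}{\sigma^*(\epsilon)^2},\qquad q=\frac1{1+{\tt SNR}^*(\epsilon)}.
\end{align}
We begin with achievability.

\begin{theorem}\label{thm:ach}
For all positive integers $\N,\T,\M$ and all $\epsilon,\xi>0$, there is a $\T$-node $\epsilon$-DP coding scheme $\mathcal C$ with
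\begin{align}
{\tt LMSE}(\mathcal C)\le\eta^\M\,\PP\big(\Bin(\M,q)\ge\lceil\N/\T\rceil\big)+\xi.
\end{align}
\end{theorem}

Theorem~\ref{thm:ach} is proved in Section~\ref{sec:ach}. The converse matches it.

\begin{theorem}\label{thm:con}
For all positive integers $\N,\T,\M$, every $\T$-node $\epsilon$-DP coding scheme, and every input distribution that satisfies Assumption~\ref{ass} with $\E[A_i^2]=\eta$ for all $i$,
\begin{align}
\E\Big[\Big(\tilde V-\prod_{i=1}^\M A_i\Big)^2\Big]\ge\eta^\M\,\PP\big(\Bin(\M,q)\ge\lceil\N/\T\rceil\big).
\end{align}
\end{theorem}

Theorem~\ref{thm:con} is proved in Section~\ref{sec:con}. Together, the two theorems give
\begin{align}\label{eq:main}
{\tt LMSE}^*=\frac{\eta^\M}{(1+{\tt SNR}^*(\epsilon))^\M}\sum_{k=\lceil\N/\T\rceil}^{\M}\binom{\M}{k}{\tt SNR}^*(\epsilon)^{\M-k}.
\end{align}
The case $\lceil\N/\T\rceil=\M$ is the trade-off of \cite[Theorems 1 and 2]{hc}. The case $\lceil\N/\T\rceil=2$ shows that the scheme of \cite[Theorem 3]{hc} is optimal for every $\epsilon$. The lower bound of \cite[Theorem 4]{hc}, the first expression in \eqref{eq:old}, is smaller than the optimum by a factor of order $q^{1-\T}$ as $\epsilon\to\infty$. For $\N>\M\T$ the sum in \eqref{eq:main} is empty.

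\begin{corollary}
Fix $\epsilon$, $\eta$ and $\tau\in(0,1)$, and let $\Phi$ be the standard normal distribution function. As $\M\to\infty$, the least $\N$ with ${\tt LMSE}^*\le\tau\eta^\M$ is
\begin{align}
\T\Big(q\M+\Phi^{-1}(1-\tau)\sqrt{q(1-q)\M}+O(1)\Big).
\end{align}
\end{corollary}
\begin{proof}
By \eqref{eq:main} this number is $k\T+1$, where $k$ is the least integer with $\PP(\Bin(\M,q)>k)\le\tau$. Apply the Berry--Esseen theorem.
\end{proof}

We next allow arbitrary encoders and arbitrary computation at the nodes. Let the inputs be independent, with known distributions of mean $\mu_i$ and variance $\eta_i\in(0,\infty)$. The function to be computed is any multilinear polynomial, written as
\begin{align}
f(a_1,\dots,a_\M)=\sum_{\cS\subseteq[\M]}f_\cS\prod_{i\in\cS}(a_i-\mu_i).
\end{align}
A \emph{general scheme} passes each $A_i$ through a mechanism with output $(X_{i,1},\dots,X_{i,\N})$, using independent randomness for different $i$. Node $j$ outputs any square-integrable function of $(X_{1,j},\dots,X_{\M,j})$, and the decoder adds the $\N$ outputs. Input $i$ has its own parameters $\T_i\ge1$ and $\epsilon_i>0$, and we require that $(X_{i,j})_{j\in\cG}$ be $\epsilon_i$-DP whenever $|\cG|\le\T_i$. Let
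\begin{align}\label{eq:qi}
q_i=\frac1{\eta_i}\inf_Y\E\big[(A_i-\E[A_i\mid Y])^2\big],
\end{align}
where $Y$ ranges over the outputs of all $\epsilon_i$-DP mechanisms applied to $A_i$.

\begin{theorem}\label{thm:gen}
Let $\beta_1,\dots,\beta_\M$ be independent Bernoulli variables with $\PP(\beta_i=1)=q_i$. The infimum over general schemes of the mean squared error in estimating $f(A_1,\dots,A_\M)$ is
\begin{align}\label{eq:gen}
\sum_{\cS\subseteq[\M]}f_\cS^2\,\Big(\prod_{i\in\cS}\eta_i\Big)\,\PP\Big(\sum_{i\in\cS}\T_i\beta_i\ge\N\Big).
\end{align}
It is approached by schemes in which every share is a single real number.
\end{theorem}

Theorem~\ref{thm:gen} is proved in Appendix~\ref{app:gen}. It reduces the distributed problem to the single-input problem \eqref{eq:qi}. For example, if $A_i$ is uniform on $\{\pm1/2\}$, then $q_i=1-\tanh^2(\epsilon_i/2)$. Indeed, the posterior odds lie in $[e^{-\epsilon_i},e^{\epsilon_i}]$, and randomized response attains the endpoints.

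Our last result shows that \eqref{eq:main} depends on the linearity of the decoder.

\begin{theorem}\label{thm:nonlin}
Consider $\T$-node $\epsilon$-DP schemes as in Section~\ref{sec:model}, but let the decoder be any Borel function $d:\R^\N\to\R$.
\begin{enumerate}
\item[(a)] If $\N\ge\max\{\M,\T\}+1$, then for every $\xi>0$ there is a scheme whose mean squared error is at most $\xi$ for all input distributions that satisfy Assumption~\ref{ass}.
\item[(b)] If $\N=\M>\T$, then for every $\xi>0$ and each fixed input distribution that satisfies Assumption~\ref{ass}, there is a scheme whose mean squared error is at most $\xi$.
\item[(c)] If $\N<\max\{\M,\T+1\}$ and the inputs are Gaussian with variance $\eta$, then the mean squared error of every scheme is at least a positive constant that depends only on $\N,\M,\epsilon,\eta$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:nonlin} is proved in Appendix~\ref{app:nonlin}. For Gaussian inputs, the error can thus be made arbitrarily small if and only if $\N\ge\max\{\M,\T+1\}$. For the worst-case error, the theorem leaves only the case $\N=\M>\T$ undecided.

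\section{Illustrative Examples}

We describe both proofs informally for $\M=3$, $\N=2$, $\T=1$ and $\eta=1$. This is the smallest case of the gap \eqref{eq:old}, whose ends are then $2q^2-q^3$ and $3q^2-2q^3$.

\subsection{$\M=3$, $\N=2$, $\T=1$: The Scheme}

Let $\hat A_i$ be the best linear estimate of $A_i$ from $A_i$ plus staircase noise, and let $Z_i=A_i-\hat A_i$. These two variables are orthogonal, with energies $1-q$ and $q$. The polynomial $p(x)=\prod_i(\hat A_i+xZ_i)$ satisfies $p(1)=A_1A_2A_3$. Its factors are nearly private when $x$ is small, and two evaluations near $0$ give $p(0)$ and $p'(0)$. The estimate $p(0)+p'(0)$ has error
\begin{align}
Z_1Z_2\hat A_3+Z_1\hat A_2Z_3+\hat A_1Z_2Z_3+Z_1Z_2Z_3.
\end{align}
The four terms are orthogonal, and their total energy is $3q^2(1-q)+q^3=3q^2-2q^3$.

\subsection{$\M=3$, $\N=2$, $\T=1$: The Converse}

Take any scheme. Let $P_{i,j}$ be the orthogonal projection onto the span of $\tilde A_i^{(j)}$, and let $P_{i,j}^\perp=I-P_{i,j}$. Privacy gives $\|P_{i,j}^\perp A_i\|^2\ge q$, and we suppose here that equality holds. Consider the projections
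\begin{align}
P_{1,1}^\perp\otimes P_{2,2}^\perp\otimes I,\qquad
P_{1,1}^\perp\otimes P_{2,2}\otimes P_{3,2}^\perp,\qquad
P_{1,1}\otimes P_{2,1}^\perp\otimes P_{3,2}^\perp.
\end{align}
Each of them annihilates both $\tilde V^{(1)}$ and $\tilde V^{(2)}$, and their ranges are mutually orthogonal. The energy of $A_1A_2A_3$ in these ranges is therefore a lower bound on the error. It equals $q^2+2q^2(1-q)=3q^2-2q^3$. The first two projections alone give the bound $2q^2-q^3$ of \cite{hc}. The third uses input 2 against node 1 instead of node 2, on the branch where input 1 has failed to eliminate node 1.

\section{Achievability: Proof of Theorem \ref{thm:ach}}\label{sec:ach}

We describe the construction in a form that also serves for Theorem~\ref{thm:gen}.

\subsection{Encoding Schemes}\label{sec:enc}

For each $i$, fix an integer $\T_i\ge1$ and an $\epsilon_i'$-DP mechanism, and let $Y_i$ be its output on $A_i$. Let $\hat A_i=g_i(Y_i)$ be a square-integrable estimate of $A_i$, and put $Z_i=A_i-\hat A_i$. Let $S_{i,0},\dots,S_{i,\T_i-1}$ have the density $e^{-|s|}/2$ and be independent of each other and of everything else. For $\zeta>0$, define
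\begin{align}\label{eq:poly}
p_i(x)=\hat A_i+\zeta\sum_{t=0}^{\T_i-1}S_{i,t}x^t+Z_ix^{\T_i},\qquad x_j=j\zeta^2\quad(j\in[\N]).
\end{align}
Node $j$ receives $p_i(x_j)$, up to a known constant factor. The decoder uses the weights
\begin{align}
\lambda_j=\prod_{l\in[\N]\setminus\{j\}}\frac{1-x_l}{x_j-x_l},
\end{align}
which evaluate at $x=1$ the interpolating polynomial of degree less than $\N$.

For Theorem~\ref{thm:ach}, fix $\epsilon'\in(0,\epsilon)$. Let $R_1,\dots,R_\M$ be independent staircase variables for the parameter $\epsilon'$, with variance $\sigma^2=\sigma^*(\epsilon')^2$. Take
\begin{align}\label{eq:choice}
\T_i=\T,\qquad Y_i=A_i+R_i,\qquad\hat A_i=\alpha Y_i,\qquad\alpha=\frac{\eta}{\eta+\sigma^2}.
\end{align}
The coefficient of $A_i$ in $p_i(x_j)$ is then $\gamma_j=\alpha+(1-\alpha)x_j^\T>0$, and we set
\begin{align}
\tilde A_i^{(j)}=\frac{p_i(x_j)}{\gamma_j}=A_i+\frac1{\gamma_j}\Big(\alpha(1-x_j^\T)R_i+\zeta\sum_{t=0}^{\T-1}S_{i,t}x_j^t\Big),\qquad d_j=\lambda_j\gamma_j^\M.
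\end{align}
This is a coding scheme in the sense of Section~\ref{sec:model}, and $\tilde V=\sum_j\lambda_j\prod_ip_i(x_j)$.

\subsection{Differential Privacy Analysis}

\begin{lemma}\label{lem:priv}
If $|\cG|\le\T_i$, then $(p_i(x_j))_{j\in\cG}$ is $(\epsilon_i'+\delta_i)$-DP as a mechanism applied to $A_i$, where $\delta_i=((1+\N\zeta^2)^{\T_i}-1)/\zeta$.
\end{lemma}

\begin{proof}
Define $r_0,\dots,r_{\T_i-1}$ by
\begin{align}
x^{\T_i}-x^{\T_i-|\cG|}\prod_{j\in\cG}(x-x_j)=\sum_{t=0}^{\T_i-1}r_tx^t.
\end{align}
Then $\sum_t|r_t|=\prod_{j\in\cG}(1+x_j)-1\le\zeta\delta_i$, and $x_j^{\T_i}=\sum_tr_tx_j^t$ for $j\in\cG$. When the input is $a$, it follows that
\begin{align}
p_i(x_j)=g_i(Y_i)+\sum_{t=0}^{\T_i-1}\big(r_ta+\zeta S_{i,t}-r_tg_i(Y_i)\big)x_j^t,\qquad j\in\cG.
\end{align}
So the shares of $\cG$ are a fixed function of $Y_i$ and the variables $r_ta+\zeta S_{i,t}$. These are independent mechanisms with parameters $\epsilon_i'$ and $|r_t|/\zeta$. Composition and post-processing give the claim.
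\end{proof}

Since $\delta_i\to0$ as $\zeta\to0$, the scheme \eqref{eq:choice} is $\T$-node $\epsilon$-DP for all small $\zeta$.

\subsection{Accuracy Analysis}

For $\cU\subseteq[\M]$, write $\T(\cU)=\sum_{i\in\cU}\T_i$.

\begin{lemma}\label{lem:acc}
For every $\cS\subseteq[\M]$ and all constants $\mu_i$, as $\zeta\to0$,
\begin{align}\label{eq:acc}
\prod_{i\in\cS}(A_i-\mu_i)-\sum_{j=1}^\N\lambda_j\prod_{i\in\cS}\big(p_i(x_j)-\mu_i\big)
\;\longrightarrow\;
\sum_{\cU\subseteq\cS:\ \T(\cU)\ge\N}\ \prod_{i\in\cU}Z_i\prod_{i\in\cS\setminus\cU}(\hat A_i-\mu_i)
\quad\text{in }L^2.
\end{align}
\end{lemma}

\begin{proof}
Write $\prod_{i\in\cS}(p_i(x)-\mu_i)=\sum_kc_k(\zeta)x^k$. Each $c_k(\zeta)$ is a polynomial in $\zeta$. Its coefficients are sums of products of independent square-integrable variables, so they lie in $L^2$. Hence $c_k(\zeta)$ converges in $L^2$ to
\begin{align}
c_k(0)=\sum_{\cU\subseteq\cS:\ \T(\cU)=k}\ \prod_{i\in\cU}Z_i\prod_{i\in\cS\setminus\cU}(\hat A_i-\mu_i).
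\end{align}
The number $\ell_k=\sum_j\lambda_jx_j^k$ is the value at $1$ of the remainder of $x^k$ modulo $\prod_j(x-x_j)$. For $k<\N$ it equals $1$. For $k\ge\N$ it is a polynomial in $x_1,\dots,x_\N$ that vanishes at the origin, because $x^\N$ divides $x^k$. In that case $\ell_k\to0$. Thus the sum over $j$ in \eqref{eq:acc}, which equals $\sum_kc_k(\zeta)\ell_k$, converges to $\sum_{k<\N}c_k(0)$. Finally, $\prod_{i\in\cS}(A_i-\mu_i)=\sum_kc_k(0)$, since $A_i=\hat A_i+Z_i$.
\end{proof}

We now finish the proof of Theorem~\ref{thm:ach}. For any coding scheme, the error has the form $\sum_{\cS}W_\cS\prod_{i\in\cS}A_i$, where each $W_\cS$ is a function of the noise. Under Assumption~\ref{ass} these terms are orthogonal, so the mean squared error is $\sum_\cS\E[W_\cS^2]\prod_{i\in\cS}\E[A_i^2]$. Therefore ${\tt LMSE}$ is attained by any input distribution with $\E[A_i^2]=\eta$ for all $i$. Fix such a distribution.

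With the choice \eqref{eq:choice} we have $Z_i=(1-\alpha)A_i-\alpha R_i$, and so
\begin{align}
\E[\hat A_iZ_i]=0,\qquad\E[\hat A_i^2]=\alpha\eta,\qquad\E[Z_i^2]=(1-\alpha)\eta.
\end{align}
Apply Lemma~\ref{lem:acc} with $\cS=[\M]$ and $\mu_i=0$. By independence across $i$, the terms on the right of \eqref{eq:acc} are orthogonal. Hence
\begin{align}
\lim_{\zeta\to0}{\tt LMSE}=\eta^\M\sum_{\cU:\ \T|\cU|\ge\N}(1-\alpha)^{|\cU|}\alpha^{\M-|\cU|}
=\eta^\M\,\PP\big(\Bin(\M,1-\alpha)\ge\lceil\N/\T\rceil\big).
\end{align}
As $\epsilon'\uparrow\epsilon$, we have $1-\alpha\to q$. Choosing first $\epsilon'$ and then $\zeta$ proves the theorem.

\begin{Remark}
The proof applies to any subset of the evaluation points. So if only $\N'$ nodes respond, the same encoder approaches the optimum \eqref{eq:main} for $\N'$ nodes, whichever nodes they are. Erasures were studied for $\M=2$ in \cite{hc25}.
\end{Remark}

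\section{Converse: Proof of Theorem \ref{thm:con}}\label{sec:con}

The core of the converse is a statement about Hilbert spaces.

\begin{Proposition}\label{prop}
For $i\in[\M]$, let $\cH_i$ be a real Hilbert space with a nonzero vector $e_i$ and closed subspaces $\cW_{i,1},\dots,\cW_{i,\N}$. For $\cG\subseteq[\N]$, let $\cW_{i,\cG}$ be the closed span of the $\cW_{i,j}$ with $j\in\cG$, where $\cW_{i,\emptyset}=\{0\}$. Let $q_i\in[0,1]$, and suppose that
\begin{align}\label{eq:hyp}
\dist(e_i,\cW_{i,\cG})^2\ge q_i\|e_i\|^2\qquad\text{whenever }|\cG|\le\T_i.
\end{align}
Then for any $v_j\in\bigotimes_i\cW_{i,j}$, $j\in[\N]$,
\begin{align}
\Big\|\bigotimes_{i=1}^\M e_i-\sum_{j=1}^\N v_j\Big\|^2\ge\Big(\prod_{i=1}^\M\|e_i\|^2\Big)\,\PP\Big(\sum_{i=1}^\M\T_i\beta_i\ge\N\Big),
\end{align}
where the $\beta_i$ are independent Bernoulli variables with $\PP(\beta_i=1)=q_i$.
\end{Proposition}

\begin{proof}
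By scaling, assume $\|e_i\|=1$, and put $e=\bigotimes_ie_i$. For an integer $h\ge0$, let
\begin{align}
\cG_{i,h}=\{h+1,\dots,h+\T_i\}\cap[\N].
\end{align}
Let $P^0_{i,h}$ be the orthogonal projection onto $\cW_{i,\cG_{i,h}}$, and let $P^1_{i,h}=I-P^0_{i,h}$. By \eqref{eq:hyp}, the number $q_{i,h}=\|P^1_{i,h}e_i\|^2$ is at least $q_i$. For $b\in\{0,1\}^\M$, define
\begin{align}
h_i(b)=\sum_{k<i}\T_kb_k\quad(1\le i\le\M+1),\qquad\Pi_b=\bigotimes_{i=1}^\M P^{b_i}_{i,h_i(b)}.
\end{align}
Each $\Pi_b$ is an orthogonal projection. Call $b$ \emph{complete} if $\sum_i\T_ib_i\ge\N$.

\emph{Step 1: The ranges are mutually orthogonal.} Let $b\ne b'$, and let $i$ be the first position where they differ. Then $h_i(b)=h_i(b')$, and we call this number $h$. The $i$-th factors of $\Pi_b$ and $\Pi_{b'}$ are $P^0_{i,h}$ and $P^1_{i,h}$ in some order. Hence $\Pi_b\Pi_{b'}=0$.

\emph{Step 2: If $b$ is complete, then $\Pi_bv_j=0$ for every $j$.} Since $h_1(b)=0$ and $h_{\M+1}(b)\ge\N$, there is an $i$ with $h_i(b)<j\le h_{i+1}(b)$. Then $b_i=1$ and $j\in\cG_{i,h_i(b)}$. So the $i$-th factor of $\Pi_b$ annihilates $\cW_{i,j}$.

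By Bessel's inequality and these two steps,
\begin{align}\label{eq:bessel}
\Big\|e-\sum_jv_j\Big\|^2\ge\sum_{b\text{ complete}}\|\Pi_be\|^2
=\sum_{b\text{ complete}}\ \prod_{i=1}^\M q_{i,h_i(b)}^{\,b_i}\big(1-q_{i,h_i(b)}\big)^{1-b_i}.
\end{align}

\emph{Step 3: Coupling.} Let $u_1,\dots,u_\M$ be independent and uniform on $[0,1]$. Define a random string $b$ recursively by setting $b_i=1$ if and only if $u_i\le q_{i,h_i(b)}$. This is well defined because $h_i(b)$ depends only on $b_1,\dots,b_{i-1}$. The right side of \eqref{eq:bessel} is the probability that $b$ is complete. Let $\beta_i$ be the indicator of $u_i\le q_i$. Then $b_i\ge\beta_i$ for every $i$, so $b$ is complete whenever $\sum_i\T_i\beta_i\ge\N$.
\end{proof}

Privacy enters through the following single-input bound, which is due to \cite{cdjc} (see also \cite{hc}). We include the short proof.

\begin{lemma}\label{lem:one}
Suppose that the scheme is $\T$-node $\epsilon$-DP, that $\E[A_i^2]=\eta$, and that $|\cG|\le\T$. Then every linear combination $W=\sum_{j\in\cG}c_j\tilde A_i^{(j)}$ satisfies $\E[(A_i-W)^2]\ge q\eta$.
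\end{lemma}

\begin{proof}
Write $W=cA_i+R$, where $c=\sum_jc_j$ and $R=\sum_jc_j\tilde R_i^{(j)}$. If $c\ne0$, then $a\mapsto a+R/c$ is $\epsilon$-DP by post-processing, and Lemma~\ref{lem:gv} gives $\E[R^2]\ge c^2\sigma^*(\epsilon)^2$. This inequality is trivial for $c=0$. Therefore
\[
\E[(A_i-W)^2]\ge(1-c)^2\eta+c^2\sigma^*(\epsilon)^2\ge\frac{\eta\,\sigma^*(\epsilon)^2}{\eta+\sigma^*(\epsilon)^2}=q\eta.\qedhere
\]
\end{proof}

To prove Theorem~\ref{thm:con}, let $\cH_i\subset L^2$ be the span of $A_i,\tilde R_i^{(1)},\dots,\tilde R_i^{(\N)}$. These $\M$ families of variables are independent, so the map $\bigotimes_iw_i\mapsto\prod_iw_i$ extends to an isometry from $\bigotimes_i\cH_i$ into $L^2$. Take $e_i=A_i$, let $\cW_{i,j}$ be the span of $\tilde A_i^{(j)}$, and let $v_j=d_j\bigotimes_i\tilde A_i^{(j)}$. Lemma~\ref{lem:one} gives \eqref{eq:hyp} with $q_i=q$ and $\T_i=\T$. The event $\T\sum_i\beta_i\ge\N$ is the event $\sum_i\beta_i\ge\lceil\N/\T\rceil$, so Proposition~\ref{prop} gives the theorem.

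\begin{Remark}\label{rem:tails}
Noise of infinite variance does not help. In that case, let $\cH_i$ be the same finite-dimensional span, and let $\cH_i'=\cH_i\cap L^2$. If the error is square-integrable, Fubini's theorem, applied to one input at a time, shows that it lies in $\bigotimes_i\cH_i'$. Extend the inner product from $\cH_i'$ to $\cH_i$ by making a fixed complement orthogonal to $\cH_i'$ and multiplying a fixed Euclidean norm on it by $\Lambda$. This leaves the norm of the error unchanged. As $\Lambda\to\infty$, $\dist(A_i,\cW_{i,\cG})^2$ tends to $\dist(A_i,\cW_{i,\cG}\cap\cH_i')^2$, which is at least $q\eta$ by Lemma~\ref{lem:one}. Apply Proposition~\ref{prop} and let $\Lambda\to\infty$.
\end{Remark}

\section{Conclusion}

We have determined the privacy--accuracy trade-off of one-round secure multiplication with a linear decoder for all numbers of nodes, colluders and multiplicands. The optimal error is a binomial tail, and it depends on $\N$ and $\T$ only through $\lceil\N/\T\rceil$. For known input distributions, the result extends to arbitrary encoders, arbitrary local computations and all multilinear polynomials.

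For nonlinear decoders our results are less complete. We know exactly when the error can be made arbitrarily small for Gaussian inputs. We have not decided whether the worst-case error can be made arbitrarily small when $\N=\M>\T$, and we have not found the optimal error when it is positive. Like those of \cite{cdjc,hc}, our schemes work over the reals and place no restriction on what the decoder learns. The scheme behind Theorem~\ref{thm:nonlin}(a) relies on exact arithmetic and reveals good estimates of all the inputs to the decoder. It would be interesting to know how much of its advantage survives finite precision, or a privacy requirement against the decoder.

\appendices

\section{Proof of Theorem \ref{thm:gen}}\label{app:gen}

\subsection{Converse}

Let $\cH_i=L^2(A_i,X_{i,1},\dots,X_{i,\N})$ and $\cW_{i,j}=L^2(X_{i,j})$. By independence, the square-integrable functions of all the inputs and shares form the space $\bigotimes_i\cH_i$, and the output $v_j$ of node $j$ lies in $\bigotimes_i\cW_{i,j}$. If $|\cG|\le\T_i$, every element of $\cW_{i,\cG}$ is a function of the $\epsilon_i$-DP output $(X_{i,j})_{j\in\cG}$. By \eqref{eq:qi},
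\begin{align}
\dist(A_i-\mu_i,\cW_{i,\cG})^2\ge q_i\eta_i.
\end{align}

We separate the monomials of $f$ with the Hoeffding decomposition \cite{hoeffding}. Let $E_i$ be the projection of $\cH_i$ onto the constants. Let $\Gamma_\cS$ be the tensor product whose $i$-th factor is $I-E_i$ for $i\in\cS$ and $E_i$ for $i\notin\cS$. The $\Gamma_\cS$ are mutually orthogonal projections that sum to the identity. Hence the mean squared error equals
\begin{align}\label{eq:hoef}
\sum_{\cS\subseteq[\M]}\Big\|f_\cS\prod_{i\in\cS}(A_i-\mu_i)-\sum_j\Gamma_\cS v_j\Big\|^2.
\end{align}
Every $\cW_{i,j}$ contains the constants, so $\Gamma_\cS v_j\in\bigotimes_i\cW_{i,j}$. For each $\cS$ with $f_\cS\ne0$, apply Proposition~\ref{prop} to the vectors $\Gamma_\cS v_j/f_\cS$. For $i\in\cS$ use $e_i=A_i-\mu_i$ and the parameter $q_i$, and for $i\notin\cS$ use $e_i=1$ and the parameter $0$. This bounds each term of \eqref{eq:hoef} from below by the corresponding term of \eqref{eq:gen}.

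\subsection{Achievability}

Lemma~\ref{lem:priv} needs a little slack in the privacy parameter. The next lemma provides it.

\begin{lemma}\label{lem:slack}
For each $i$ and each $\theta>0$, there are $\epsilon_i'<\epsilon_i$ and an $\epsilon_i'$-DP mechanism whose output $Y_i$ satisfies $\E[(A_i-\E[A_i\mid Y_i])^2]<q_i\eta_i+\theta$.
\end{lemma}

\begin{proof}
We drop the index $i$. By \eqref{eq:qi} and post-processing, some $\epsilon$-DP mechanism has a real output $Y$ with $\E[(A-Y)^2]<q\eta+\theta$. Clip both its input and its output to $[-\Lambda,\Lambda]$, where $\Lambda$ is a positive integer, and call the new mechanism $Q$. Clipping is $1$-Lipschitz, so $Q$ is $\epsilon$-DP. Its mean squared error is at most $\E[(A-Y)^2]+4\E[A^2;|A|>\Lambda]$, which is less than $q\eta+\theta$ for large $\Lambda$.

Every clipped input is within $\Lambda$ unit steps of $0$, so $Q_0\ge e^{-\Lambda\epsilon}Q_a$ for all $a$. For $\tau\in(0,1)$, let $Q_a'=(1-\tau)Q_a+\tau Q_0$. If $|a-a'|\le1$, then
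\begin{align}
Q_a'\le e^\epsilon Q_{a'}'-\tau(e^\epsilon-1)Q_0\le\big(e^\epsilon-\tau(e^\epsilon-1)e^{-\Lambda\epsilon}\big)Q'_{a'}.
\end{align}
Thus $Q'$ is $\epsilon'$-DP for some $\epsilon'<\epsilon$. Its mean squared error exceeds that of $Q$ by at most $\tau\E[(|A|+\Lambda)^2]$. Take $\tau$ small, and note that the conditional mean is at least as accurate as the output itself.
\end{proof}

Use these mechanisms in Section~\ref{sec:enc}, with $\hat A_i=\E[A_i\mid Y_i]$. Let $X_{i,j}=p_i(x_j)$, and let node $j$ output $\lambda_jf(X_{1,j},\dots,X_{\M,j})$. By Lemma~\ref{lem:priv}, the privacy requirements hold for small $\zeta$. By Lemma~\ref{lem:acc}, the error converges in $L^2$ to
\begin{align}\label{eq:generr}
\sum_{\cS\subseteq[\M]}f_\cS\sum_{\cU\subseteq\cS:\ \T(\cU)\ge\N}\ \prod_{i\in\cU}Z_i\prod_{i\in\cS\setminus\cU}(\hat A_i-\mu_i).
\end{align}
For each $i$, the variables $1$, $\hat A_i-\mu_i$ and $Z_i$ are orthogonal. The last two have energies $(1-q_i')\eta_i$ and $q_i'\eta_i$, where $q_i\le q_i'<q_i+\theta/\eta_i$. So the terms of \eqref{eq:generr} are orthogonal, and their total energy is \eqref{eq:gen} with $q_i'$ in place of $q_i$. Letting $\theta\to0$ completes the proof.

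\section{Proof of Theorem \ref{thm:nonlin}}\label{app:nonlin}

In parts (a) and (b), the privacy noise of each input is quantized and secret-shared among the nodes. The shares are placed in offsets that a nonlinear decoder can read from the products.

Let $U_1,\dots,U_\M$ be independent with density $\frac\epsilon2e^{-\epsilon|u|}$, so that $a\mapsto a+U_i$ is $\epsilon$-DP. Given $\theta>0$, choose an integer $m\ge2$ and measurable maps $\varphi:\R\to\{0,\dots,m-1\}$ and $\psi:\{0,\dots,m-1\}\to\R$ such that $\hat U_i=\psi(\varphi(U_i))$ satisfies $\E[(U_i-\hat U_i)^2]\le\theta$. Independently for each $i$, let the labels $B_{i,1},\dots,B_{i,\N}\in\{0,\dots,m-1\}$ be uniformly distributed subject to
\begin{align}
B_{i,1}+\dots+B_{i,\N}\equiv\varphi(U_i)\pmod m.
\end{align}
Together these labels determine $\hat U_i$. Any $\N-1$ of them are jointly independent of $U_i$, and $\T\le\N-1$ in both parts.

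\subsection{Proof of Part (a)}

Choose $2m\M\N$ real numbers $t^+_{i,j,b}>0>t^-_{i,j,b}$, for $i\in[\M]$, $j\in[\N]$ and $0\le b<m$, that are algebraically independent over $\mathbb Q$. Let $\mathcal O_{i,j}$ be the set of the $2m$ numbers with indices $i,j$. Given $B_{i,j}=b$, use fresh randomness to draw $C_{i,j}\in\{t^+_{i,j,b},t^-_{i,j,b}\}$ with the probabilities that make its mean zero. Set
\begin{align}
\tilde R_i^{(j)}=U_i+C_{i,j}.
\end{align}
This noise has zero mean and finite variance. The offsets $C_{i,j}$ of any $\T$ nodes are jointly independent of $U_i$. So the shares of these nodes are a randomized post-processing of $y_i=A_i+U_i$, and the scheme is $\T$-node $\epsilon$-DP.

\begin{lemma}\label{lem:ident}
Almost surely, the only solution $y'\in\R^\M$, $c'_{i,j}\in\mathcal O_{i,j}$ of the system
\begin{align}\label{eq:system}
\prod_{i=1}^\M(y_i'+c'_{i,l})=\prod_{i=1}^\M(y_i+C_{i,l}),\qquad l\in[\N],
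\end{align}
is $y'=y$, $c'=C$.
\end{lemma}

\begin{proof}
The vector $y$ has a density. So almost surely $y_1,\dots,y_\M$ and all the numbers $t^\pm_{i,j,b}$ are together algebraically independent over $\mathbb Q$. Assume this, and let $(y',c')$ solve \eqref{eq:system}. Fix $j\in[\N]$, and let $\mathbb F$ be the field generated over $\mathbb Q$ by the sets $\mathcal O_{i,l}$ with $l\ne j$.

Since $\N\ge\M+1$, there is a set $\mathcal L$ of $\M$ nodes that does not contain $j$. The polynomials $x\mapsto\prod_i(x_i+C_{i,l})$, $l\in\mathcal L$, have coefficients in $\mathbb F$. Their Jacobian determinant at $x=0$ is a nonzero multiple of $\det(1/C_{i,l})_{i\in[\M],\,l\in\mathcal L}$. This is nonzero because the entries are algebraically independent. By the Jacobian criterion, these polynomials are algebraically independent over $\mathbb F$. Hence so are their values $\tilde V^{(l)}$, $l\in\mathcal L$, at $y$.

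By \eqref{eq:system}, these $\M$ values lie in $\mathbb F(y')$, which has transcendence degree at most $\M$ over $\mathbb F$. So each $y_i'$ is algebraic over the field that they generate over $\mathbb F$, and therefore over $\mathbb F(y)$. It follows that the elements of $\bigcup_i\mathcal O_{i,j}$, which are algebraically independent over $\mathbb F(y)$, remain so over $\mathbb F(y,y')$.

The equation $l=j$ of \eqref{eq:system} is thus an identity between polynomials over $\mathbb F(y,y')$, with these elements as indeterminates. The sets $\mathcal O_{1,j},\dots,\mathcal O_{\M,j}$ are disjoint, so unique factorization gives $c'_{i,j}=C_{i,j}$ and $y_i'=y_i$ for every $i$. Since $j$ was arbitrary, the lemma follows.
\end{proof}

The decoder knows the right sides of \eqref{eq:system}. If the solution is unique, it obtains $y$ and all the labels, and outputs $\prod_i(y_i-\hat U_i)$. Otherwise it outputs $0$. This rule is semialgebraic, and hence Borel. Almost surely the output is $\prod_i(A_i+U_i-\hat U_i)$. Expanding the product and using independence, we see that the error has $L^2$ norm at most
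\begin{align}
(\sqrt\eta+\sqrt\theta)^\M-\eta^{\M/2}
\end{align}
for every input distribution that satisfies Assumption~\ref{ass}. This tends to $0$ with $\theta$.

\subsection{Proof of Part (b)}

Let $w_{i,j}=j^{i-1}$. Since $\N=\M$, these numbers form an invertible Vandermonde matrix. Let $s_1,\dots,s_\M$ be independent uniform signs, and let $s=\prod_is_i$. For $K,L>0$, set
\begin{align}
\tilde R_i^{(j)}=s_i\Big(U_i+\frac{L+Km^{i-1}B_{i,j}}{w_{i,j}}\Big).
\end{align}
This noise has zero mean and finite variance. The sign $s_i$ and the labels of any $\T$ nodes are jointly independent of $U_i$. Given them, the shares of these nodes are a function of $a+s_iU_i$, which is $\epsilon$-DP. So the scheme is $\T$-node $\epsilon$-DP.

Put $F_{i,j}=Km^{i-1}B_{i,j}+w_{i,j}(s_iA_i+U_i)$. Then $\tilde V^{(j)}\prod_iw_{i,j}=s\prod_i(L+F_{i,j})$. Almost surely, as $L\to\infty$, the sign of $\tilde V^{(j)}$ tends to $s$, and
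\begin{align}\label{eq:linearize}
L^{1-\M}\Big(|\tilde V^{(j)}|\prod_iw_{i,j}-L^\M\Big)\longrightarrow K\sum_im^{i-1}B_{i,j}+\sum_iw_{i,j}(s_iA_i+U_i).
\end{align}
The last sum does not depend on $K$. Take $K$ large and then $L$ large, and round the left side of \eqref{eq:linearize} to the nearest multiple of $K$. With probability as close to $1$ as we wish, the base-$m$ digits of the quotient are the labels $B_{i,j}$, and the remainder is as close as we wish to the last sum.

The decoder inverts $(w_{i,j})$ and subtracts $\hat U_i$ to estimate each $s_iA_i$. It multiplies these estimates together and by the sign of $\tilde V^{(1)}$. Let $V=\prod_iA_i$. Given $\tau>0$, we can choose $\theta$, $K$ and $L$, in this order, so that the result is within $\tau$ of $V$ with probability at least $1-\tau$. Finally, the decoder clips the result to $[-\Lambda,\Lambda]$. The error then has $L^2$ norm at most
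\begin{align}
(\tau^2+4\Lambda^2\tau)^{1/2}+\E[V^2;|V|>\Lambda]^{1/2}.
\end{align}
Choose $\Lambda$ large and then $\tau$ small.

\subsection{Proof of Part (c)}

Let $\rho=e^{-\epsilon}/(8\M\N)$ and $\Omega=[-\rho,\rho]^\M$. Write $P(a)=\prod_ia_i$, and let $\mathcal R(a)$ be the mean squared error when the input vector is $a$. The Gaussian density is bounded below on $\Omega$, so it suffices to bound $\int_\Omega\mathcal R(a)\,da$ from below.

\emph{The case $\N\le\T$.} For $a\in\Omega$, let $a'$ be $a$ with the sign of $a_1$ reversed. Since $|a_1-a_1'|\le1$ and $\N\le\T$, the laws of all the shares under $a$ and $a'$ are within a factor $e^\epsilon$ of each other. Writing $d$ for the output of the decoder, we get
\begin{align}
\mathcal R(a)+\mathcal R(a')\ge e^{-\epsilon}\,\E\big[(d-P(a))^2+(d+P(a))^2\,\big|\,A=a\big]\ge2e^{-\epsilon}P(a)^2.
\end{align}
Hence $\int_\Omega\mathcal R\ge e^{-\epsilon}\int_\Omega P^2>0$.

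\emph{The case $\N<\M$.} The interval $(-2\rho,2\rho)$ has more than $1/(4\rho)$ disjoint translates by amounts in $[0,1]$. By DP, each of them has at least $e^{-\epsilon}$ times the probability of the interval itself under the law of $\tilde R_i^{(j)}$. So $\PP(|\tilde R_i^{(j)}|<2\rho)\le4\rho e^\epsilon=1/(2\M\N)$. With probability at least $1/2$, all the noise variables therefore have absolute value at least $2\rho$. Condition on such a value of the noise. If $\N<\M-1$, add nodes that the decoder ignores. The next lemma then gives $\int_\Omega\mathcal R\ge c/2$ and completes the proof.

\begin{lemma}
Let $\M\ge2$ and $\rho>0$. There is $c>0$, depending only on $\M$ and $\rho$, with the following property. Let $|r_{i,j}|\ge2\rho$ for $i\in[\M]$ and $j\in[\M-1]$, and let $v(a)=(v_1(a),\dots,v_{\M-1}(a))$ with $v_j(a)=\prod_i(a_i+r_{i,j})$. Then $\int_\Omega(g(v(a))-P(a))^2\,da\ge c$ for every Borel function $g$.
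\end{lemma}

\begin{proof}
All constants below depend only on $\M$ and $\rho$, and $\|\cdot\|_\infty$ is the supremum norm on $\Omega$. We may assume that the integral is finite. Smooth compactly supported functions are dense in $L^2$ of the image under $v$ of Lebesgue measure on $\Omega$, so we may assume that $g$ is such a function. The integral is then continuous in $r$, so we may also assume that the matrix $(1/r_{i,j})$ has rank $\M-1$.

Let $J(a)$ be the $(\M-1)\times\M$ matrix with entry $1/(a_i+r_{i,j})$ in row $j$ and column $i$. Let $X_i(a)$ be $(-1)^i$ times the minor obtained by deleting column $i$. The vector field $X=(X_1,\dots,X_\M)$ satisfies $X(0)\ne0$ and $JX=0$. As $\nabla v_j$ is a multiple of row $j$, we have $X\cdot\nabla v_j=0$. Since $X_i$ does not depend on $a_i$, we also have $\operatorname{div}X=0$.

Let $D(a)=\prod_{i,j}(1+a_i/r_{i,j})$, which lies between $2^{-\M^2}$ and $2^{\M^2}$ on $\Omega$. The functions $DX_i$ and
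\begin{align}
H=D\,X\cdot\nabla P=\sum_iDX_i\prod_{k\ne i}a_k
\end{align}
are polynomials of degree at most $\M$ in each variable. Such polynomials form a finite-dimensional space, on which all norms are equivalent. Setting $a_i=0$ gives
\begin{align}
H|_{a_i=0}=(DX_i)|_{a_i=0}\prod_{k\ne i}a_k.
\end{align}
Multiplication by a monomial is injective, so $\|(DX_i)|_{a_i=0}\|_\infty\le c_1\|H\|_\infty$. Because $X_i$ does not depend on $a_i$, it follows that $\|X_i\|_\infty\le c_2\|H\|_\infty$. In particular $H\ne0$, and we rescale $X$ by a constant so that $\|H\|_\infty=1$.

Let $\omega(a)=\prod_i(\rho^2-a_i^2)$ and $\phi=\omega H$, which vanishes on the boundary of $\Omega$. Integration by parts gives
\begin{align}
\int_\Omega\big(g(v)-P\big)\,X\cdot\nabla\phi=\int_\Omega\phi\,X\cdot\nabla P=\int_\Omega\frac{\omega H^2}{D}\ge c_3>0,
\end{align}
where the last step uses the equivalence of norms again. For the same reason, $\|X\cdot\nabla\phi\|_\infty\le c_4$. The Cauchy--Schwarz inequality now gives the lemma with $c=c_3^2/(c_4^2(2\rho)^\M)$.
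\end{proof}

\end{document}
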